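\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\hC}{\widehat{\mathbb C}}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{A large deviation principle and a central limit theorem\\ for the SLE loop measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove that the SLE$_\kappa$ loop measure on the Riemann sphere satisfies a large deviation principle as $\kappa\to0+$, in the uniform topology on Jordan curves. The rate function is the loop Loewner energy, that is, the K\"ahler potential of the Weil--Petersson metric on universal Teichm\"uller space. We also identify the typical fluctuations. The loop converges to a random circle, and the Schwarzian derivative of its Riemann map, divided by $\sqrt\kappa$, converges to an independent Gaussian analytic function whose Cameron--Martin norm is the Weil--Petersson norm.

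\section{Introduction}

For $\kappa\in(0,4]$, the SLE$_\kappa$ loop measure $\mu_\kappa$ is an infinite, M\"obius invariant measure on Jordan curves in the Riemann sphere $\hC$. Its samples look locally like the Schramm--Loewner evolution, but they carry no marked point. Werner \cite{Wer} constructed it for $\kappa=8/3$ and Zhan \cite{Zhan} in general. Up to a constant, it is the only measure with the conformal restriction property postulated by Kontsevich and Suhov \cite{KS}; see \cite{BJ1}.

The study of large deviations of SLE$_\kappa$ as $\kappa\downarrow0$ began with Wang \cite{W1}. A large deviation principle (LDP) for chords was proved by Peltola and Wang \cite{PW} in the Hausdorff topology and by Guskov \cite{Gus} in the uniform topology. Radial and multiple curves are treated in \cite{AP,AHP,CHW}. In all these works the curves grow from marked points, and the underlying Gaussian object is the driving function.

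The geometric interest of the Loewner energy comes mostly from its version for loops, defined by Rohde and Wang \cite{RW}. Let $\eta\subset\C$ be a Jordan curve. Let $f$ and $g$ map the unit disk $\D$ and its exterior $\D^*$ conformally onto the inside and the outside of $\eta$, with $g(\infty)=\infty$. By \cite{W2}, the energy of $\eta$ is
\[
I_L(\eta)=\frac1\pi\int_{\D}\Big|\frac{f''}{f'}\Big|^2d^2z+\frac1\pi\int_{\D^*}\Big|\frac{g''}{g'}\Big|^2d^2z+4\log\Big|\frac{f'(0)}{g'(\infty)}\Big| .
\]
It is M\"obius invariant and vanishes exactly on circles. Up to a factor it is the universal Liouville action of Takhtajan and Teo \cite{TT}, a K\"ahler potential for the Weil--Petersson metric.

The analogy with chords suggests that, for a reasonable family $V$ of loops,
\[
\mu_\kappa(V)\approx e^{-I_L(V)/\kappa}\quad\text{as }\kappa\downarrow0,\qquad\text{where } I_L(V)=\inf_{\eta\in V}I_L(\eta).
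\]
To our knowledge this has not been proved. The closest result is due to Carfagnini and Wang \cite{CW}. They fix $\kappa$, shrink annular neighborhoods of an analytic curve and of the unit circle, and express the limiting ratio of the two masses through $I_L$. Related quasi-invariance theorems for the welding homeomorphism are proved in \cite{FS,BJ2,Fan}. Results of this kind compare the measure near two curves. An LDP also requires a bound on the mass near every curve of infinite energy, and on the mass of nearly degenerate loops. In this paper we prove the full LDP, together with the corresponding central limit theorem.

\subsection{Main results}

Let $\cS$ be the set of Jordan curves (loops) in $\hC$, with the uniform metric
\[
d(\eta,\eta')=\inf_{\varphi}\ \sup_{z\in\eta}\ \dist(z,\varphi(z)).
\]
The infimum runs over homeomorphisms $\varphi:\eta\to\eta'$. Distances and diameters are spherical unless stated otherwise. We normalize $\mu_\kappa$ by giving mass one to the loops that separate $0$ from $\infty$ and whose conformal radius seen from $0$ lies in $[1,e]$.

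\begin{theorem}\label{thm:LDP}
As $\kappa\downarrow0$, the measures $\mu_\kappa$ satisfy the LDP in $(\cS,d)$ with rate function $I_L$:
\begin{enumerate}
\item $\limsup_{\kappa\downarrow0}\kappa\log\mu_\kappa(F)\le-I_L(F)$ for every closed $F\subset\cS$ with $\inf_{\eta\in F}\diam\eta>0$;
\item $\liminf_{\kappa\downarrow0}\kappa\log\mu_\kappa(G)\ge-I_L(G)$ for every open $G\subset\cS$;
\item the set $\{I_L\le M,\ \diam\ge\delta\}$ is compact for all $M<\infty$ and $\delta>0$.
\end{enumerate}
\end{theorem}

The condition on diameters cannot be dropped, because small loops have infinite total mass. Corollary~\ref{cor:holder} gives the LDP in the finer topology of $\alpha$-H\"older convergence of the Riemann maps, for every $\alpha<1$.

To describe typical loops, restrict $\mu_\kappa$ to the set of mass one above and rescale the loop to have conformal radius $1$. The resulting probability measure $\nu_\kappa$ is called the \emph{shape measure}. Write $\T=\partial\D$ and $M_b(w)=w/(1-bw)$, and let $Sf=f'''/f'-\frac32(f''/f')^2$ be the Schwarzian derivative. Define
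\[
\cG(z)=\sum_{n\ge2}\sqrt{\frac{n^3-n}2}\;\xi_nz^{n-2},\qquad\text{so that}\qquad
\E\big[\cG(z)\overline{\cG(w)}\big]=\frac3{(1-z\bar w)^4},
\]
where the $\xi_n$ are independent standard complex Gaussians. The space $\mathrm{Hol}(\D)$ of analytic functions carries the topology of locally uniform convergence.

\begin{theorem}\label{thm:CLT}
Let $\eta$ have law $\nu_\kappa$, and let $f$ map $\D$ conformally onto the inside of $\eta$, with $f(0)=0$ and $f'(0)=1$. As $\kappa\downarrow0$,
\[
\big(\eta,\ \kappa^{-1/2}Sf\big)\longrightarrow\big(M_b(\T),\ \cG\big)\quad\text{in law in }\cS\times\mathrm{Hol}(\D),
\]
where $b$ is uniform in $\D$ and independent of $\cG$.
\end{theorem}

The formal density of $\cG$ is $\exp\big(-\frac1\pi\int_\D|\cG|^2(1-|z|^2)^2d^2z\big)$. Up to a constant, this integral is the squared Weil--Petersson norm in the Bers embedding. Gaussian measures built from this norm go back to Malliavin \cite{Mal}.

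\section{Setup and outline of the proof}

Let $\cS_0\subset\cS$ be the open set of loops separating $0$ from $\infty$. For $\eta\in\cS_0$, let $f_1$ and $f_2$ be the conformal maps from $\D$ onto the insides of $\eta$ and of $1/\eta$, with $f_j(0)=0$ and $f_j'(0)>0$. Put
\[
s(\eta)=\log f_1'(0),\qquad\theta(\eta)=-\log f_1'(0)-\log f_2'(0)\ge0 .
\]
The number $\theta$ is the \emph{electrical thickness} of $\eta$. We will use the analytic functions
\[
L_j(z)=\log\frac{zf_j'(z)}{f_j(z)}=\sum_{n\ge1}\ell_{j,n}z^n,\qquad
u_j(z)=\log\frac{f_j(z)}{zf_j'(0)}=\sum_{n\ge1}u_{j,n}z^n ,
\]
which are related by $zu_j'=e^{L_j}-1$. Dilating $\eta$ changes none of $\theta,L_j,u_j$. By the Carath\'eodory kernel theorem, $s$, $\theta$ and all the coefficients are continuous on $\cS_0$.

The shape measure lives on $\cS_1=\{\eta\in\cS_0:s(\eta)=0\}$. By dilation invariance and our normalization,
\begin{equation}\label{eq:shape}
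\mu_\kappa(V)=\int_{\mathbb R}\nu_\kappa\{\eta:e^s\eta\in V\}\,ds,\qquad V\subset\cS_0 .
\end{equation}
Throughout, $\kappa\in(0,4)$ and
\[
\gamma=\sqrt\kappa,\qquad Q=\frac2\gamma+\frac\gamma2,\qquad m=Q-\gamma,\qquad
\lambda=\frac{m^2}2=\frac2\kappa\Big(1-\frac\kappa4\Big)^2\le\frac2\kappa .
\]
Most estimates are made under the rotation invariant probability measure
\begin{equation}\label{eq:P}
d\PP_\kappa=Z_\kappa^{-1}e^{-\lambda\theta}\,d\nu_\kappa,\qquad Z_\kappa=\nu_\kappa[e^{-\lambda\theta}]\le1,
\end{equation}
whose expectation we denote by $\E_\kappa$. Ang, Cai, Sun and Wu \cite[Theorem 1.3]{ACSW} proved that, for $p<1-\kappa/8$,
\[
\nu_\kappa[e^{p\theta}]=\frac{\sin(\pi(1-\kappa/4))}{\pi(1-\kappa/4)}\cdot\frac{\pi y}{\sin\pi y},\qquad y=\sqrt{(1-\kappa/4)^2+p\kappa/2}.
\]
At $p=-\lambda$ we have $y=0$, and therefore
\begin{equation}\label{eq:Z}
Z_\kappa/\kappa\to1/4\quad\text{as }\kappa\downarrow0 .
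\end{equation}
The letter $C$ stands for universal constants that may change from line to line.

Our strategy comes from \cite{Gus}. There, a moment of order $2/\kappa$ of the derivative of the uniformizing map is bounded with constants independent of $\kappa$. A dyadic decomposition and Koebe distortion then give a uniform bound on the derivative, outside an event that is negligible at the large deviation scale. This is what makes the uniform topology accessible.

In \cite{Gus} the moment comes from a martingale of the reverse Loewner flow. An unrooted loop has no distinguished flow, so we derive the moment from conformal welding instead. In this way we bound the whole Laplace transform of the pair $(L_1,L_2)$. Used at one point, the bound gives the derivative estimate, and then exponential tightness. Used for general linear functionals, it gives the upper bound of the LDP, because its Legendre transform is exactly $I_L+2\theta$ in the limit $\kappa\downarrow0$. The lower bound follows from concentration near the circle and the change of measure used in \cite{CW}.

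Section~\ref{sec:energy} collects the facts about $I_L$ that we need. Section~\ref{sec:derivative} proves the derivative estimate and Section~\ref{sec:tight} exponential tightness. The two theorems are proved in Sections~\ref{sec:LDP} and~\ref{sec:CLT}. A deterministic compactness lemma is left to the Appendix.

\section{The loop energy as rate function}\label{sec:energy}

The first lemma is due to Viklund and Wang; part (a) is from \cite{VW2} and part (b) from \cite{VW1}.

\begin{lemma}\label{lem:energy}
Let $\eta\in\cS_0$, and put
$J(\eta)=\frac1\pi\sum_{j=1}^2\int_\D|L_j'|^2d^2z=\sum_{j=1}^2\sum_{n\ge1}n|\ell_{j,n}|^2$.
\begin{enumerate}
\item[(a)] $I_L(\eta)=J(\eta)-2\theta(\eta)$, where both sides may be infinite.
\item[(b)] If $I_L(\eta)<\infty$, then $I_L(f_1(r\T))\to I_L(\eta)$ as $r\uparrow1$.
\end{enumerate}
\end{lemma}

By (a), $I_L$ is a supremum of continuous functions on $\cS_0$. M\"obius maps act on $\cS$ by homeomorphisms, preserve $I_L$, and can move any loop into $\cS_0$. Hence $I_L$ is lower semicontinuous on $\cS$.

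For disjoint non-polar compact sets $V_1,V_2$, let $\Lambda^*(V_1,V_2)$ be the normalized Brownian loop measure of Field and Lawler \cite{FL}. To define it, take the mass of the Brownian loops that hit both sets and avoid a disk of radius $r$ about a fixed point, subtract $\log\log(1/r)$, and let $r\downarrow0$. The limit is finite.

Let $A$ be a round annulus centered at $0$ and containing $\T$, and let $\varphi$ be a conformal map defined near $\overline A$. For a loop $\xi\subset A$ put
\[
\Delta(\xi)=\Lambda^*(\xi,A^c)-\Lambda^*(\varphi(\xi),\varphi(A)^c).
\]
Let $\mathbf c=(6-\kappa)(3\kappa-8)/(2\kappa)$. The conformal restriction property (\cite{Zhan}; see also \cite[Section 2.2]{CW}) says that, for every Borel set $U$ of loops in $A$,
\begin{equation}\label{eq:restriction}
\mu_\kappa(\varphi(U))=\int_Ue^{\frac{\mathbf c}2\Delta(\xi)}\,d\mu_\kappa(\xi).
\end{equation}
By \cite[Theorem 4.1]{W3} and \cite[Theorem 1.2]{CW},
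\begin{equation}\label{eq:variation}
12\,\Delta(\T)=I_L(\varphi(\T)).
\end{equation}
The next fact also underlies the main theorem of \cite{CW}. We include the short proof.

\begin{lemma}\label{lem:Delta}
The function $\Delta$ is continuous at $\T$.
\end{lemma}

\begin{proof}
Let $R_\varepsilon=\{e^{-\varepsilon}\le|z|\le e^\varepsilon\}\subset A$. Every loop $\xi$ close enough to $\T$ lies in $R_\varepsilon$ and separates its two boundary curves. For such $\xi$, the difference $\Lambda^*(R_\varepsilon,A^c)-\Lambda^*(\xi,A^c)$ is the mass of the Brownian loops that hit $A^c$ and $R_\varepsilon$ but avoid $\xi$. All of these belong to the set $B_\varepsilon$ of Brownian loops that hit $A^c$ and $R_\varepsilon$ and miss at least one boundary curve of $R_\varepsilon$.

The set $B_\varepsilon$ has finite mass, since its loops join two disjoint compact sets while avoiding one of two fixed curves. As $\varepsilon\downarrow0$, it decreases to a set of loops that hit $\T$ without visiting both sides of it, which is a null set. Applying this to $\xi$ and to $\T$ shows that $\Lambda^*(\xi,A^c)\to\Lambda^*(\T,A^c)$ as $\xi\to\T$. The same argument with $\varphi(R_\varepsilon)$ and the analytic curve $\varphi(\T)$ handles the second term of $\Delta$.
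\end{proof}

\section{Derivative estimate}\label{sec:derivative}

\subsection{Moment estimate}

We use the conformal welding theorem of Ang, Holden and Sun, and only through the joint law of two fields. Let $h$ be the Gaussian free field on $\C$ with covariance $-\log|z-w|+\log_+|z|+\log_+|w|$. Let $h_1,h_2$ be independent free boundary fields on $\D$ with covariance
\[
G_{\D}(z,w)=-\log|z-w|-\log|1-z\bar w| .
\]
Let $q_j\in(0,\infty)$ be the $\gamma$-quantum length of $\T$ for the field $h_j$.

\begin{theorem}[{\cite[Theorem 1.1]{AHS1}; see \cite{ACSW} for the version with marked points}]\label{thm:weld}
Sample independently the field $h$, a loop $\eta$ from $\nu_\kappa$, two uniform points $\omega_1,\omega_2\in\T$, and a real number $c$ from the infinite measure $e^{-2mc}dc$. Put $\psi_1(z)=f_1(\omega_1z)$ and $\psi_2(z)=1/f_2(\omega_2z)$, and define
\begin{equation}\label{eq:first}
\Phi=h-m\big|\log|\cdot|\big|+c,\qquad\Phi_j=\Phi\circ\psi_j+Q\re L_j(\omega_j\,\cdot).
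\end{equation}
Then $(\Phi_1,\Phi_2)$ has the same law as
\begin{equation}\label{eq:second}
\big(h_j+m\log|\cdot|+c_j\big)_{j=1,2},\qquad c_j=v-\tfrac2\gamma\log q_j,
\end{equation}
under the measure $C_\kappa e^{-m(c_1+c_2)}\,dv\,\PP(dh_1)\,\PP(dh_2)$, where $v\in\mathbb R$ and $C_\kappa\in(0,\infty)$ is a constant.
\end{theorem}

In the usual wording, the loop cuts a quantum sphere with two marked points into two quantum disks with joint law $C_\kappa'\int_0^\infty q\,\mathrm{QD}_{1,0}(q)\times\mathrm{QD}_{1,0}(q)\,dq$. The statement above is the same fact written in the coordinate $\log z$. Indeed, the Lebesgue-distributed dilation in \eqref{eq:shape} can be moved from the loop to the sphere, whose field then becomes the Liouville field $\Phi$ \cite{AHS2}. A uniformly rotated sample of $\mathrm{QD}_{1,0}$ is the field $h_j+m\log|\cdot|+c_j$, with $c_j$ sampled from a multiple of $e^{-mc_j}dc_j$ \cite{ARS}. Disintegrating over the common boundary length $q=e^{\gamma v/2}$ gives \eqref{eq:second}.

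For a compactly supported signed measure $\rho$, let $\cE(\rho)=-\iint\log|z-w|\,d\rho(z)\,d\rho(w)$. All measures below have smooth densities on finitely many disjoint analytic curves. Recall that $\cE(\rho)\ge0$ if $\rho$ has total mass zero.

Let $\sigma_r$ be the uniform probability measure on $r\T$. Given $r\in(0,1)$ and a finitely supported complex sequence $t=(t_n)_{n\ge1}$, define a signed measure on $r\T$ by
\[
d\rho_{t,r}(re^{ix})=\frac1\pi\re\Big(\sum_nt_nr^{-n}e^{-inx}\Big)dx .
\]
It has total mass zero, and $\int z^nd\rho_{t,r}=t_n$ for $n\ge1$. Expanding the logarithms gives
\begin{equation}\label{eq:variance}
\cE(\rho_{t,r})=\sum_n\frac{r^{-2n}|t_n|^2}n,\qquad
\iint G_\D\,d\rho_{t,r}\,d\rho_{t,r}=\sum_n\frac{(1+r^{-2n})|t_n|^2}n .
\end{equation}
For $\eta\in\cS_1$, define the Grunsky coefficients $g_{k,n}$ by
\[
\log\frac{f_1(z)-f_1(w)}{z-w}=u_1(z)+u_1(w)+\sum_{k,n\ge1}g_{k,n}z^kw^n .
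\]
Then, for real $p$,
\begin{equation}\label{eq:grunsky}
\cE\big((f_1)_*(p\sigma_r+\rho_{t,r})\big)=-p^2\log r+\cE(\rho_{t,r})-2p\re\sum_nt_nu_{1,n}-\re\sum_{k,n}g_{k,n}t_kt_n .
\end{equation}

\begin{proposition}\label{prop:moment}
Let $\eta$ have law $\PP_\kappa$, and let $\omega_1,\omega_2$ be uniform on $\T$, all independent. For all finitely supported complex families $(t_{j,n})$ and $(t_n)$,
\begin{gather}
\E_\kappa\exp\Big(Q\re\sum_{j,n}t_{j,n}\,\omega_j^n\,\ell_{j,n}\Big)\le\exp\Big(\sum_{j,n}\frac{|t_{j,n}|^2}n\Big),\label{eq:subgauss}\\
\E_\kappa\exp\Big(Q\re\sum_nt_n\ell_{1,n}-\frac12\re\sum_{k,n}g_{k,n}t_kt_n\Big)=\exp\Big(\sum_n\frac{|t_n|^2}{2n}\Big).\label{eq:exact}
\end{gather}
\end{proposition}

The proof combines two known devices. Derivative estimates were read off from Sheffield's coupling \cite{She} in \cite{GMS}. Changing the logarithmic singularity of a field, which weights the curve by a power of a conformal radius, is the method of \cite{AHS2,ACSW}.

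\begin{proof}
Fix $0<\varepsilon<r<1$. Let $\rho_j$ be the measure $\rho_{t,r}$ built from $(t_{j,n})_n$, and let $\tau_j=\rho_j+m\sigma_\varepsilon$. We integrate the nonnegative function
\[
\Psi=\one\{(\Phi_1,\sigma_\varepsilon)\in[0,1]\}\,\exp\big((\Phi_1,\tau_1)+(\Phi_2,\tau_2)\big)
\]
using each of the two descriptions in Theorem~\ref{thm:weld}.

\textbf{(a)} Start with \eqref{eq:second}. Each $\tau_j$ has mass $m$, so the constants $c_j$ in the exponent cancel the weight $e^{-m(c_1+c_2)}$. The integral of the indicator over $v$ equals one. For $|w|\ge\varepsilon$ we have $\int G_\D(z,w)\,d\sigma_\varepsilon(z)=-\log|w|$, and so
\[
\frac12\iint G_\D\,d\tau_j\,d\tau_j+m\int\log|z|\,d\tau_j=\frac12\iint G_\D\,d\rho_j\,d\rho_j+\frac{m^2}2\log\varepsilon .
\]
The integral of $\Psi$ is therefore
\begin{equation}\label{eq:a}
C_\kappa\,\varepsilon^{m^2}\exp\Big(\frac12\sum_j\iint G_\D\,d\rho_j\,d\rho_j\Big).
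\end{equation}

\textbf{(b)} Now use \eqref{eq:first}. Put
\[
\rho=\sum_j(\psi_j)_*\rho_j,\qquad a_j=(\psi_j)_*\sigma_\varepsilon,\qquad\tau=\rho+m(a_1+a_2).
\]
The mass of $\tau$ is $2m$. So the constant $c$ in the exponent cancels the weight $e^{-2mc}$, and the indicator again integrates to one. Given $\eta,\omega_1,\omega_2$, the expectation of $\exp(h-m|\log|\cdot||,\tau)$ over $h$ is
\[
\exp\Big(\frac12\cE(\tau)+m\int\log|z|\,d\tau\Big)=\exp\Big(\frac12\iint\mathcal K\,d\tau\,d\tau\Big),\qquad
\mathcal K(z,w)=\log\frac{|zw|^{1/2}}{|z-w|}.
\]
Here we used $2\log_+|z|-|\log|z||=\log|z|$. Note that $\mathcal K(1/z,1/w)=\mathcal K(z,w)$. For $w$ outside $\psi_1(\varepsilon\D)\cup\psi_2(\varepsilon\D)$, Jensen's formula gives
\[
\int\mathcal K(z,w)\,da_1(z)=\tfrac12\log(\varepsilon f_1'(0))-\tfrac12\log|w|,\qquad
\int\mathcal K(z,w)\,da_2(z)=\tfrac12\log(\varepsilon f_2'(0))+\tfrac12\log|w| .
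\]
The sum of these potentials equals the constant $\log\varepsilon-\theta/2$ on the support of $\tau$. Since $\rho$ has mass zero,
\[
\frac12\iint\mathcal K\,d\tau\,d\tau=\frac12\cE(\rho)+m^2\log\varepsilon-\lambda\theta .
\]
Also $(\re L_j(\omega_j\cdot),\tau_j)=\re\sum_nt_{j,n}\omega_j^n\ell_{j,n}$, because $L_j(0)=0$. By \eqref{eq:P}, the integral of $\Psi$ is
\begin{equation}\label{eq:b}
Z_\kappa\,\varepsilon^{m^2}\,\E_\kappa\exp\Big(Q\re\sum_{j,n}t_{j,n}\omega_j^n\ell_{j,n}+\frac12\cE(\rho)\Big).
\end{equation}

\textbf{(c)} Equating \eqref{eq:a} and \eqref{eq:b} at $t=0$ gives $C_\kappa=Z_\kappa$. For general $t$, \eqref{eq:variance} then yields
\[
\E_\kappa\exp\Big(Q\re\sum_{j,n}t_{j,n}\omega_j^n\ell_{j,n}+\frac12\cE(\rho)\Big)=\exp\Big(\sum_{j,n}\frac{(1+r^{-2n})|t_{j,n}|^2}{2n}\Big).
\]
Dropping $\cE(\rho)\ge0$ and letting $r\uparrow1$ proves \eqref{eq:subgauss}. If $t_{2,n}=0$ for all $n$, rotation invariance of $\PP_\kappa$ lets us set $\omega_1=1$. Inserting \eqref{eq:grunsky} with $p=0$ proves \eqref{eq:exact}.
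\end{proof}

When only one value of $j$ appears in \eqref{eq:subgauss}, the rotation $\omega_j$ can be omitted in the same way. Expanding to second order in a single $t_{j,n}$, and using $Q^2\ge4/\kappa$, we get
\begin{equation}\label{eq:L2}
\E_\kappa|\ell_{j,n}|^2\le\frac4{nQ^2}\le\frac\kappa n .
\end{equation}
Next take $t_{j,n}=pz^n$ for $n\le N$ and let $N\to\infty$. Fatou's lemma gives
\begin{equation}\label{eq:onepoint}
\E_\kappa\Big|\frac{zf_j'(z)}{f_j(z)}\Big|^{Qp}\le(1-|z|^2)^{-p^2},\qquad z\in\D,\ p>0 .
\end{equation}

\subsection{Dyadic decomposition}

For $\beta\in(0,1)$ and $\eta\in\cS_0$, define the dilation invariant quantity
\[
H_\beta(\eta)=\max_{j=1,2}\ \sup_{z\in\D}\ (1-|z|)^\beta\Big|\frac{zf_j'(z)}{f_j(z)}\Big|\in[1,\infty].
\]
We bound it by using \eqref{eq:onepoint} with an exponent of order $1/\kappa$, as in \cite{Gus}. The dyadic argument itself goes back to \cite{RS,JVL}.

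\begin{proposition}\label{prop:dyadic}
There is a universal constant $C_0$ such that, for $\beta\in(0,1)$, $\kappa\le\beta^2/2$ and $x\ge1$,
\[
\PP_\kappa[H_\beta>C_0x]\le2x^{-2\beta/\kappa}.
\]
\end{proposition}

\begin{proof}
Let $z_{n,k}=(1-2^{-n})e^{2\pi ik/2^n}$ for $n\ge1$ and $1\le k\le2^n$. Every $z\in\D$ lies within a universal hyperbolic distance of one of these points. We have $L_j'=f_j''/f_j'-(e^{L_j}-1)/z$. The Koebe estimates
\[
|f_j''/f_j'|\le\frac6{1-|z|},\qquad|e^{L_j}|\le\frac2{1-|z|},
\]
together with the maximum principle on $\frac12\D$, give $|L_j'(z)|\le C/(1-|z|)$. Thus both $|e^{L_j(z)}|$ and $1-|z|$ change by bounded factors over a bounded hyperbolic distance. So, for a universal $C_0$, the inequality $H_\beta>C_0x$ forces $|e^{L_j(z_{n,k})}|>x2^{n\beta}$ for some $j,n,k$.

Apply Markov's inequality and \eqref{eq:onepoint} with $p=\beta Q/2$. Since $Q^2\ge4/\kappa$,
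\[
\PP_\kappa\big[|e^{L_j(z_{n,k})}|>x2^{n\beta}\big]\le x^{-\beta Q^2/2}\,2^{-n\beta^2Q^2/4}\le x^{-2\beta/\kappa}\,4^{-n}.
\]
Summing over $j$, $k$ and $n$ finishes the proof.
\end{proof}

By \eqref{eq:shape} and \eqref{eq:P}, under the same assumptions and for every $R>0$,
\begin{equation}\label{eq:mutail}
\mu_\kappa\{\eta\in\cS_0:\ |s|\le R,\ \theta\le2R,\ H_\beta>C_0x\}\le4R\,e^{4R/\kappa}x^{-2\beta/\kappa}.
\end{equation}
By the Schwarz lemma, the conditions $|s|\le R$ and $\theta\le2R$ hold for every $\eta\in\cS_0$ contained in $\{e^{-R}\le|z|\le e^R\}$.

For $\alpha\in(0,1)$, let $\cS^\alpha\subset\cS_0$ consist of the loops with $f_1,f_2\in C^\alpha(\overline\D)$. Give it the metric $d_\alpha(\eta,\tilde\eta)=\sum_j\|f_j-\tilde f_j\|_{C^\alpha(\overline\D)}$. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:compact}
For $\beta\in(0,1)$ and $R,x<\infty$, the set $K(\beta,R,x)=\{\eta\in\cS_0:|s|\le R,\ H_\beta\le C_0x\}$ is compact in $\cS$. If $\alpha<1-\beta$, it is contained in $\cS^\alpha$, and $d$ and $d_\alpha$ induce the same topology on it.
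\end{lemma}

\begin{corollary}\label{cor:circle}
Under $\PP_\kappa$, the loop converges in probability to $\T$ as $\kappa\downarrow0$. Moreover, $\liminf_{\kappa\downarrow0}\mu_\kappa(U)/\kappa>0$ for every neighborhood $U$ of $\T$ in $\cS$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:dyadic}, the compact set $K=K(\frac12,0,2)$ has $\PP_\kappa$-probability tending to one. The only loop in $K$ with $L_1=0$ is $\T$. By compactness, every neighborhood of $\T$ contains $\{\eta\in K:|\ell_{1,n}|\le1/N\text{ for }n\le N\}$ for some $N$. The first claim now follows from \eqref{eq:L2}.

Choose $a>0$ such that $e^s\eta\in U$ whenever $|s|<a$ and $d(\eta,\T)<a$. As $\theta\ge0$, we have $\mu_\kappa(U)\ge2aZ_\kappa\PP_\kappa[d(\eta,\T)<a]$. Now use \eqref{eq:Z}.
\end{proof}

\section{Exponential tightness}\label{sec:tight}

The weight $e^{-\lambda\theta}$ in $\PP_\kappa$ suppresses loops with a thin complementary component. To show that such loops are also rare under $\mu_\kappa$, we prove that they have a very large $H_{1/2}$, which outweighs the cost of removing the weight.

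\begin{proposition}\label{prop:tight}
For all $\delta,M>0$ there is a compact set $K\subset\cS$ such that
\[
\mu_\kappa\big(\{\diam\ge\delta\}\setminus K\big)\le2e^{-M/\kappa}\qquad\text{for all }\kappa\le1/8 .
\]
\end{proposition}

\begin{proof}
Let $r(\eta)>0$ be the smaller of the spherical inradii of the two components of $\hC\setminus\eta$. Below, $\varepsilon$ is smaller than a suitable universal constant.

\textbf{(a)} \emph{Moving the loop into $\cS_0$.} Fix an $\varepsilon/2$-net of the sphere with at most $C\varepsilon^{-2}$ points. For net points $a,b$ at distance at least $\varepsilon$, let $T_{a,b}$ be a rotation of the sphere taking $b$ to $\infty$, followed by the translation taking the image of $a$ to $0$. This translation has size at most $C/\varepsilon$, so $T_{a,b}$ and its inverse are $C\varepsilon^{-2}$-Lipschitz on the sphere. Let $\mathcal T_\varepsilon$ be the family of these maps. It has at most $C\varepsilon^{-4}$ members.

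Call $T\in\mathcal T_\varepsilon$ \emph{adapted} to $\eta$ if $T\eta\in\cS_0$ and $T\eta\subset\{\varepsilon^4\le|z|\le\varepsilon^{-4}\}$. If $r(\eta)\ge\varepsilon$, there are net points $a,b$ on opposite sides of $\eta$, both at distance at least $\varepsilon/2$ from it. Then $T_{a,b}\eta$ is at distance at least $\varepsilon^3/C$ from $0$ and $\infty$, so $T_{a,b}$ is adapted.

Let $\mathcal A_\varepsilon$ be the set of loops $\eta$ such that $H_{1/2}(T\eta)>C_0\varepsilon^{-18}$ for some adapted $T\in\mathcal T_\varepsilon$. Use M\"obius invariance and \eqref{eq:mutail} with $R=4\log(1/\varepsilon)$. Since $1/\kappa\ge8$,
\begin{equation}\label{eq:A}
\mu_\kappa(\mathcal A_\varepsilon)\le C\varepsilon^{-4}\log(1/\varepsilon)\,\varepsilon^{-16/\kappa}\,\varepsilon^{18/\kappa}\le\varepsilon^{1/\kappa}.
\end{equation}

\textbf{(b)} \emph{Thin loops.} We claim that
\begin{equation}\label{eq:thin}
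\varepsilon\le r(\eta)<2\varepsilon\ \text{ and }\ \eta\notin\mathcal A_\varepsilon\quad\Longrightarrow\quad\diam\eta\le C\varepsilon\log(1/\varepsilon).
\end{equation}
Let $T$ be adapted to $\eta$, and let $f_1,f_2$ be the maps associated with $T\eta$. One of $T^{-1}\circ f_1$ and $T^{-1}\circ(1/f_2)$ maps $\D$ onto a component $\Omega$ of inradius less than $2\varepsilon$. Call this map $\psi$, and write $\psi^\#=2|\psi'|/(1+|\psi|^2)$. Since $(1/f_j)^\#=f_j^\#\le|f_j'/f_j|$, the bound on $H_{1/2}(T\eta)$ gives
\begin{equation}\label{eq:near}
\psi^\#(z)\le C\varepsilon^{-20}(1-|z|)^{-1/2},\qquad|z|\ge1/2 .
\end{equation}
The bound on the inradius gives
\begin{equation}\label{eq:far}
\psi^\#(z)\le C\varepsilon\,(1-|z|)^{-1},\qquad z\in\D .
\end{equation}
To see this, compose with an automorphism of $\D$ and a rotation of the sphere, so that $z=0$ and $\psi(0)=0$. The function $\psi'(0)/\psi(1/\zeta)=\zeta+O(1)$ is univalent in $\D^*$, so the set it omits has Euclidean diameter at most $4$. The complement of $\Omega$ contains a point of modulus at most $2\varepsilon$ and a point of modulus at least $1$. Hence $|\psi'(0)|(\frac1{2\varepsilon}-1)\le4$, which proves \eqref{eq:far}.

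Now integrate $\psi^\#$ along a radius of $\D$, using \eqref{eq:far} where $1-|z|\ge\varepsilon^{42}$ and \eqref{eq:near} on the rest. The image of every radius has length at most $C\varepsilon\log(1/\varepsilon)+C\varepsilon$. This proves \eqref{eq:thin}.

\textbf{(c)} \emph{Conclusion.} Choose $\varepsilon_0\le e^{-M}$ so small that the bound in \eqref{eq:thin} is less than $\delta$ for all $\varepsilon\le\varepsilon_0$. By Lemma~\ref{lem:compact}, the set
\[
K=\bigcup_{T\in\mathcal T_{\varepsilon_0}}T^{-1}K\big(\tfrac12,\,4\log(1/\varepsilon_0),\,\varepsilon_0^{-18}\big)
\]
is compact. Let $\diam\eta\ge\delta$ and $\eta\notin K$. If $r(\eta)\ge\varepsilon_0$, then $\eta\in\mathcal A_{\varepsilon_0}$. Otherwise \eqref{eq:thin} shows that $\eta\in\mathcal A_{2^{-k}\varepsilon_0}$ for some $k\ge1$. By \eqref{eq:A}, the mass of such loops is at most $\sum_{k\ge0}(2^{-k}\varepsilon_0)^{1/\kappa}\le2e^{-M/\kappa}$.
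\end{proof}

\section{Large deviation principle: proof of Theorem~\ref{thm:LDP}}\label{sec:LDP}

\subsection{Closed sets}

We first prove a local bound. For every $\eta_0\in\cS$ and every real $M<I_L(\eta_0)$, there is a neighborhood $U$ of $\eta_0$ with
\begin{equation}\label{eq:local}
\limsup_{\kappa\downarrow0}\kappa\log\mu_\kappa(U)\le-M .
\end{equation}
By M\"obius invariance we may assume $\eta_0\in\cS_0$. Let $s^0,\theta^0,\ell^0_{j,n}$ be the values of $s,\theta,\ell_{j,n}$ at $\eta_0$, and put $J_N=\sum_j\sum_{n\le N}n|\ell^0_{j,n}|^2$. By Lemma~\ref{lem:energy}(a), we can choose $N$ and $\varepsilon>0$ with $J_N-2\theta^0-4\varepsilon\ge M$.

By continuity, there are a neighborhood $U\subset\cS_0$ of $\eta_0$ and an arc $W\subset\T$ about $1$ such that, for $\eta\in U$ and $\omega_1,\omega_2\in W$,
\[
|s-s^0|\le1,\qquad\theta\le\theta^0+\varepsilon,\qquad
\re\sum_j\sum_{n\le N}n\,\overline{\ell^0_{j,n}}\,\omega_j^n\,\ell_{j,n}\ge J_N-\varepsilon .
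\]
Let $U_1=\{e^{-s(\eta)}\eta:\eta\in U\}$. Apply \eqref{eq:subgauss} with $t_{j,n}=\frac Q2n\overline{\ell^0_{j,n}}$ for $n\le N$, and restrict the expectation to $\eta\in U_1$ and $\omega_1,\omega_2\in W$. This gives
\[
\sigma_1(W)^2\,\PP_\kappa(U_1)\,e^{Q^2(J_N-\varepsilon)/2}\le e^{Q^2J_N/4}.
\]
By \eqref{eq:shape} and \eqref{eq:P},
\[
\mu_\kappa(U)\le2e^{\lambda(\theta^0+\varepsilon)}\PP_\kappa(U_1)\le\frac2{\sigma_1(W)^2}\exp\Big(\lambda(\theta^0+\varepsilon)-\frac{Q^2}4(J_N-2\varepsilon)\Big).
\]
Since $\kappa\lambda\to2$ and $\kappa Q^2\to4$, we obtain \eqref{eq:local}.

Now let $F$ be closed, with $\diam\ge\delta>0$ on $F$, and let $M<I_L(F)$ be real. Take $K$ from Proposition~\ref{prop:tight} for $\delta$ and $\max(M,1)$. The compact set $F\cap K$ is covered by finitely many sets satisfying \eqref{eq:local}, and $\mu_\kappa(F\setminus K)\le2e^{-M/\kappa}$. Hence $\limsup\kappa\log\mu_\kappa(F)\le-M$. Letting $M\uparrow I_L(F)$ proves part 1.

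\subsection{Open sets}

Let $G$ be open and let $\eta\in G$ have finite energy. We may again assume $\eta\in\cS_0$. As $r\uparrow1$, the loops $\eta_r=f_1(r\T)$ converge to $\eta$ in $\cS$. Fix $r$ with $\eta_r\in G$. Use the notation of Section~\ref{sec:energy} with $\varphi(z)=f_1(rz)$ and $A=\{r^{1/2}<|z|<r^{-1/2}\}$.

Let $\varepsilon>0$. By Lemma~\ref{lem:Delta} and \eqref{eq:variation}, there is a neighborhood $U$ of $\T$, consisting of loops in $A$, such that $\varphi(U)\subset G$ and $12\Delta\le I_L(\eta_r)+\varepsilon$ on $U$. It does not depend on $\kappa$. For $\kappa<8/3$ we have $\mathbf c<0$, so \eqref{eq:restriction} gives
\[
\mu_\kappa(G)\ge\exp\Big(\frac{\mathbf c}{24}\big(I_L(\eta_r)+\varepsilon\big)\Big)\,\mu_\kappa(U).
\]
Since $\kappa\mathbf c\to-24$, Corollary~\ref{cor:circle} yields $\liminf\kappa\log\mu_\kappa(G)\ge-I_L(\eta_r)-\varepsilon$. Let $\varepsilon\downarrow0$, then let $r\uparrow1$ using Lemma~\ref{lem:energy}(b), and finally optimize over $\eta\in G$. This proves part 2.

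\subsection{Level sets and H\"older topologies}

The set $\{I_L\le M,\ \diam\ge\delta\}$ is closed, by lower semicontinuity. We may assume $M\ge0$. Take $K$ from Proposition~\ref{prop:tight} for $\delta/2$ and $M+1$. Part 2, applied to the open set $\{\diam>\delta/2\}\setminus K$, shows that $I_L\ge M+1$ on that set. So the level set lies in $K$ and is compact. This completes the proof of Theorem~\ref{thm:LDP}. \qed

\begin{corollary}\label{cor:holder}
Let $\alpha\in(0,1)$. The lower bound of Theorem~\ref{thm:LDP} holds for every Borel set $G$ that is open in $(\cS^\alpha,d_\alpha)$. The upper bound holds for every Borel set $F$ that is closed in $(\cS^\alpha,d_\alpha)$ and whose loops lie in a fixed compact subset of $\C\setminus\{0\}$.
\end{corollary}

\begin{proof}
Fix $\beta\in(0,1-\alpha)$. Let $U_R$ be the open set of loops in $\cS_0$ contained in $\{e^{-R}<|z|<e^R\}$, and write $K_x=K(\beta,R,x)$. By \eqref{eq:mutail},
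\[
\limsup_{\kappa\downarrow0}\kappa\log\mu_\kappa(U_R\setminus K_x)\le4R-2\beta\log x .
\]
If $F\subset U_R$ is $d_\alpha$-closed, then $F\cap K_x$ is compact in $\cS$ by Lemma~\ref{lem:compact}. Apply Theorem~\ref{thm:LDP} to it and let $x\to\infty$.

Let $\eta\in G$ have finite energy. The Cauchy--Schwarz inequality gives $|L_j(z)|^2\le J(\eta)\log\frac1{1-|z|^2}$, so $H_\beta(\eta)<\infty$. Choose $R$ and then $x$ such that $\eta\in U_R\cap K_x$ and $2\beta\log x-4R>I_L(\eta)$. By Lemma~\ref{lem:compact}, $\eta$ has a $d$-open neighborhood $U\subset U_R$ with $U\cap K_x\subset G$. Then $\mu_\kappa(G)\ge\mu_\kappa(U)-\mu_\kappa(U_R\setminus K_x)$, and the lower bound for $U$ gives $\liminf\kappa\log\mu_\kappa(G)\ge-I_L(\eta)$.
\end{proof}

\section{Central limit theorem: proof of Theorem~\ref{thm:CLT}}\label{sec:CLT}

We first find the fluctuations under $\PP_\kappa$. Removing the weight then describes $\nu_\kappa$ near $\T$, and M\"obius invariance carries this description to the other circles. Lower bounds will suffice, because they add up to total mass one.

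\subsection{Fluctuations under the weighted measure}

By Corollary~\ref{cor:circle}, each Grunsky coefficient $g_{k,n}$ tends to $0$ in $\PP_\kappa$-probability. Each is also bounded on $\cS_1$, since the class of normalized univalent functions is compact. By \eqref{eq:subgauss}, the variables $\exp(Q\re\sum t_n\ell_{1,n})$ are bounded in $L^2$ uniformly in $\kappa$. Therefore \eqref{eq:exact} implies
\[
\E_\kappa\exp\Big(Q\re\sum_nt_n\ell_{1,n}\Big)\longrightarrow\exp\Big(\sum_n\frac{|t_n|^2}{2n}\Big).
\]
As $Q\sqrt\kappa\to2$, the variables $\kappa^{-1/2}\ell_{1,n}$ converge jointly in law to independent centered complex Gaussians with second absolute moments $1/(2n)$. By \eqref{eq:L2}, $\kappa^{-1/2}L_1$ is tight in $\mathrm{Hol}(\D)$, so it converges there.

Recall that $zu_1'=e^{L_1}-1$ and $f_1=ze^{u_1}$. Linearizing these relations and the Schwarzian derivative, we get, in law under $\PP_\kappa$,
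\begin{equation}\label{eq:CLTP}
\big(\eta,\ \kappa^{-1/2}u_1,\ \kappa^{-1/2}Sf_1\big)\longrightarrow\Big(\T,\ \sum_{n\ge1}X_nz^n,\ Y\Big),\qquad Y=\sum_{n\ge2}(n^3-n)X_nz^{n-2}.
\end{equation}
Here the $X_n$ are independent, with densities $\frac{2n^3}\pi e^{-2n^3|x|^2}$ on $\C$.

\subsection{Removing the weight}

For $\eta\in\cS_1$, the closure of $f_1(\D)$ has logarithmic capacity $1/f_2'(0)=e^\theta$. Its equilibrium potential equals $-\theta$ on the whole set. Subtracting the equilibrium measure and using positivity of the energy, we see that a signed measure of mass one on this set has $\cE\ge-\theta$. Apply this to \eqref{eq:grunsky} with $p=1$ and $t_n=n\overline{u_{1,n}}$ for $n\le N$. Letting $r\uparrow1$ gives
\begin{equation}\label{eq:theta}
\theta\ge\sum_{n\le N}n|u_{1,n}|^2+\re\sum_{k,n\le N}kn\,g_{k,n}\,\overline{u_{1,k}u_{1,n}} .
\end{equation}
Under $\PP_\kappa$, the right side multiplied by $\lambda$ converges to $2\sum_{n\le N}n|X_n|^2$, jointly with \eqref{eq:CLTP}.

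For $b\in\C$, let $V_b$ be the set of $\eta\in\cS_1$ that have the point $1/b$ in their outer component. If $|b|<1$, then $\PP_\kappa(V_b)\to1$. Fix a bounded continuous function $\Theta\ge0$ on $\cS\times\mathrm{Hol}(\D)$, and put
\[
D_\kappa(b)=\frac1\kappa\,\nu_\kappa\Big[\Theta\big(M_b\eta,\kappa^{-1/2}Sf_1\big)\,;\ |u_{1,1}|<\sqrt\kappa,\ \eta\in V_b\Big].
\]
Write $d\nu_\kappa=Z_\kappa e^{\lambda\theta}d\PP_\kappa$, and use \eqref{eq:Z}, \eqref{eq:CLTP}, \eqref{eq:theta} and Fatou's lemma. Then let $N\to\infty$ by monotone convergence. For $|b|<1$ we get
\[
\liminf_{\kappa\downarrow0}D_\kappa(b)\ge\frac14\,\E\Big[\Theta(M_b\T,Y)\,\one\{|X_1|<1\}\exp\Big(2\sum_{n\ge1}n|X_n|^2\Big)\Big].
\]
The variable $X_1$ does not appear in $Y$, and $\E[e^{2|X_1|^2};|X_1|<1]=2$. For $n\ge2$, the factor $e^{2n|x|^2}$ turns the density of $X_n$ into $n^2/(n^2-1)$ times the density of $\xi_n/\sqrt{2(n^3-n)}$. Under these new laws, $Y$ is distributed as $\cG$. Since $\prod_{n\ge2}n^2/(n^2-1)=2$,
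\begin{equation}\label{eq:D}
\liminf_{\kappa\downarrow0}D_\kappa(b)\ge\E\,\Theta(M_b\T,\cG),\qquad|b|<1 .
\end{equation}

\subsection{M\"obius invariance}

If $\eta\in V_b$, then $M_b\eta\in V_{-b}$, and the inner Riemann map of $M_b\eta$ is $M_b\circ f_1$. So $M_b$ preserves $Sf_1$ and adds $b$ to $u_{1,1}=f_1''(0)/2$. We claim that, for every measurable $\Psi\ge0$ on $\cS_1\times\C$,
\begin{equation}\label{eq:mobius}
\int_\C\nu_\kappa\big[\Psi(M_b\eta,b);V_b\big]\,d^2b=\int_\C\nu_\kappa\big[\Psi(\eta,b);V_{-b}\big]\,d^2b .
\end{equation}
Indeed, $M_b$ maps the loops of $\cS_0$ that have $1/b$ outside bijectively onto those that have $-1/b$ outside. It preserves $\mu_\kappa$, and on these loops it preserves $s$. Apply this to the function $\eta\mapsto\one\{0\le s\le1\}\,e^{2s}\Psi(e^{-s}\eta,be^s)$, where $s=s(\eta)$. By \eqref{eq:shape} and the relation $M_b(e^sw)=e^sM_{be^s}(w)$,
\[
\int_0^1e^{2s}\nu_\kappa\big[\Psi(M_{be^s}\eta,be^s);V_{be^s}\big]\,ds=\int_0^1e^{2s}\nu_\kappa\big[\Psi(\eta,be^s);V_{-be^s}\big]\,ds .
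\]
Integrating over $b$, with $be^s$ as the new variable, gives \eqref{eq:mobius}.

Now take $\Psi(\eta,b)=\Theta(\eta,\kappa^{-1/2}Sf_1)\,\one\{|u_{1,1}-b|<\sqrt\kappa\}$. The left side of \eqref{eq:mobius} equals $\kappa\int_\C D_\kappa(b)\,d^2b$. The right side is at most $\pi\kappa\,\nu_\kappa[\Theta(\eta,\kappa^{-1/2}Sf_1)]$. By \eqref{eq:D} and Fatou's lemma,
\[
\liminf_{\kappa\downarrow0}\nu_\kappa\big[\Theta(\eta,\kappa^{-1/2}Sf_1)\big]\ge\frac1\pi\int_\D\E\,\Theta(M_b\T,\cG)\,d^2b .
\]
Both sides integrate $\Theta$ against probability measures. Applying the same inequality to $\sup\Theta-\Theta$ gives the matching upper bound. This proves Theorem~\ref{thm:CLT}. \qed

\section{Further comments}

The exact formula of \cite{ACSW} plays different roles in the two theorems. The upper bound in Theorem~\ref{thm:LDP} does not use it, and the lower bound needs only $\kappa\log Z_\kappa\to0$. Theorem~\ref{thm:CLT} uses the constant $1/4$ in \eqref{eq:Z}. This constant shows that the circles and their Gaussian fluctuations account for all the mass of $\nu_\kappa$.

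Our results concern the sphere. On another Riemann surface, conformal restriction compares the loop measure with $\mu_\kappa$ in an annulus around each loop, but exponential tightness would need a separate argument. It would also be natural to find the subexponential factor in Theorem~\ref{thm:LDP} near a nondegenerate constrained minimizer of $I_L$. We do not treat either question here.

\section{Appendix: compact families of loops}

\begin{proof}[Proof of Lemma~\ref{lem:compact}]
Write $K=K(\beta,R,x)$ and fix $\alpha<1-\beta$. From $zu_j'=e^{L_j}-1$ and the maximum principle on $\frac12\D$, we get $|u_j'(z)|\le8H_\beta(1-|z|)^{-\beta}$. By the Hardy--Littlewood theorem, the functions $u_j$ are bounded in $C^{1-\beta}(\overline\D)$ uniformly over $K$. Choose $\zeta_1,\zeta_2\in\T$ with $f_1(\zeta_1)f_2(\zeta_2)=1$. Then $\theta=\re u_1(\zeta_1)+\re u_2(\zeta_2)$, so $\theta$ is bounded on $K$ too.

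Hence every sequence in $K$ has a subsequence along which $f_1=ze^{s+u_1}$ and $f_2=ze^{-s-\theta+u_2}$ converge in $C^\alpha(\overline\D)$. Let $\psi_1$ be the limit of $f_1$, and let $\psi_2$ be the reciprocal of the limit of $f_2$. By Hurwitz's theorem, these maps are univalent in $\D$ and the domains $\Omega_j=\psi_j(\D)$ are disjoint. The sets $\psi_1(\T)$ and $\psi_2(\T)$ both equal the Hausdorff limit $\Gamma$ of the loops. Thus $\partial\Omega_1=\partial\Omega_2=\Gamma$.

We show that $\psi_1$ is injective on $\T$. Suppose that $\psi_1(\zeta)=\psi_1(\zeta')=w$ with $\zeta\ne\zeta'$. The images of the radii to $\zeta$ and $\zeta'$ form a Jordan curve $\xi\subset\Omega_1\cup\{w\}$. Both components of $\hC\setminus\xi$ meet $\Omega_1$. So the two sectors of $\D$ between these radii are mapped into different components. The domain $\Omega_2$ avoids $\xi$, so it lies in one component. Consider the sector mapped into the other one. Its boundary arc on $\T$ is mapped into $\Gamma\subset\overline{\Omega_2}$, hence into the closures of both components, hence into $\xi\cap\Gamma=\{w\}$. But a nonconstant analytic function cannot be constant on a boundary arc.

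Therefore $\Gamma$ is a Jordan curve with complementary components $\Omega_1\ni0$ and $\Omega_2\ni\infty$. The bounds on $s$ and $H_\beta$ pass to the limit, so $\Gamma\in K$. We have shown that $K$ is $d_\alpha$-compact. Since $d\le2d_\alpha$, it is also $d$-compact, and the two topologies agree on it.
\end{proof}

\end{document}
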